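\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\renewcommand{\Re}{{\mathrm{Re}}\,}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\numberwithin{equation}{section}

\title[On the denseness of sums]
{On the denseness of sums in powers \\ of a non-Pisot number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J17; Secondary 11K16, 11R06}
\keywords{Pisot number, Perron number, Salem number, power sum.}

\begin{document}

\baselineskip=17pt

\begin{abstract}
For $1<q<2$, let $\La(q)$ be the set of values at $q$ of the polynomials with coefficients $-1,0,1$. Sidorov and Solomyak showed that $\La(q)$ is dense in $\BR$ when $q$ is not a Perron number or has a conjugate of modulus less than $1/q$. We give a short, self-contained proof of their theorems, including the assertions on the gaps between sums of distinct powers of $q$. The argument works for every non-Pisot $q$, so it also reproves a theorem of Feng.
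\end{abstract}

\maketitle

\section{Introduction and auxiliary results}

Fix $q\in(1,2)$ and consider the sets
\[
Y_n(q)=\left\{\sum_{k=0}^{n-1}a_kq^k\mid a_k\in\{0,1\}\right\},\qquad
Y(q)=\bigcup_{n\ge1}Y_n(q),
\]
and $\La(q)=Y(q)-Y(q)$. We are concerned with the denseness of $\La(q)$ in $\BR$. A bounded interval contains only finitely many points of $Y(q)$. We call the distance between two consecutive points a {\em gap}, and write $l(q)$ and $L(q)$ for the lower and upper limits of the sequence of gaps.

An algebraic integer $q>1$ is a {\em Pisot number} if its other conjugates have modulus less than~$1$, and a {\em Perron number} if they have modulus less than~$q$. Garsia \cite{Ga} showed that $l(q)>0$ for Pisot numbers, and Drobot \cite{Dr} that $\La(q)$ is dense whenever $l(q)=0$.

Sidorov and Solomyak \cite[Theorems~2.1 and~2.4]{SS} proved that $l(q)=0$ under each of three conditions on the conjugates of $q$, with corresponding results for $L(q)$. The full statement is Theorem~\ref{thm:SS} below. Their proof estimates $\#Y_n(q)$ from below. It relies on the connectedness criterion for planar self-similar sets, on Boyd's theorem \cite{Boyd} about conjugates of maximal modulus, and on a Galois-theoretic argument.

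A second, longer route is now known. Akiyama and Komornik \cite{AK}, extending work of Erd\H os and Komornik \cite{EK}, proved that $\La(q)$ has a finite accumulation point for every non-Pisot $q$. Feng \cite{Fe} deduced from this that $l(q)=0$. Recently Bandt and Meyer \cite[Theorem~4]{BM} gave a more direct proof of a weaker statement, with the digits $0,\dots,4$ in place of $0,1$.

The purpose of this note is to give a simpler proof, which uses none of these results. Its main step is Lemma~\ref{lem:key}: if $l(q)>0$, then an embedding which sends $q$ to a conjugate of modulus at least~$1$ fixes $qd$ for every small $d\in\La(q)$. Two applications of the lemma show that the embedding fixes $q$. There is no need to compare the conjugate with $q$ or $1/q$, or to ask whether it is real.

We usually drop $q$ from the notation, and we put
\[
M=\sum_{k\ge1}q^{-k}=\frac1{q-1}>1.
\]
Then $\max Y_n=M(q^n-1)$, and
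\[
q^nY+Y_n\subset Y,\qquad q\La+\{-1,0,1\}\subset\La=-\La.
\]
If $x\in[0,M]$, then $qx$ or $qx-1$ is again in $[0,M]$. By iteration, every $x\in[0,M]$ has an {\em expansion} $x=\sum_{k\ge1}b_kq^{-k}$ with $b_k\in\{0,1\}$. Our first lemma is equally standard; see \cite{EK}.

\begin{lemma}\label{lem:gaps}
Let $t_0,t_1,\dots$ be positive numbers with $t_n\le1+\sum_{k<n}t_k$ for all $n\ge0$. Then for each $n$ the subset sums of $t_0,\dots,t_n$ form a set with gaps at most~$1$. In particular, all gaps of $Y_n$ and of $Y$ are at most~$1$.
\end{lemma}
\begin{proof}
Use induction. Adjoining $t_n$ replaces the set $S$ of subset sums by $S\cup(t_n+S)$, and $\min(t_n+S)\le1+\max S$. For $t_n=q^n$ the hypothesis reads $q^n-1\le M(q^n-1)$.
\end{proof}

The next lemma is Feng's. The proof is the first step of his argument in \cite[Section~2]{Fe}, where the maximality idea is credited to \cite{FL}. We can omit his remaining steps by applying it only to gaps.

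\begin{lemma}\label{lem:finite}
If $l(q)>0$, then $q$ is an algebraic integer and the set $\La\cap[-M,M]$ is finite.
\end{lemma}
\begin{proof}
The gaps of $Y$ are bounded below by some $\delta>0$. Hence among the intervals $[x,x+1]$ with $x\ge0$ there is one, say $J$, for which $F=Y\cap J$ has the largest cardinality. Since $M>1$, we can fix $n$ so large that $F\subset Y_n$ and $q^n+\max J\le\max Y_n$.

Let $y$ and $y+g$ be consecutive points of $Y$, so that $0<g\le1$. The unit interval $q^ng+J$ lies in $[0,\max Y_n]$, so it contains a point $u\in Y_n$ by Lemma~\ref{lem:gaps}. Now consider the unit interval $q^n(y+g)+J$. It contains $q^n(y+g)+F\subset Y$ and, by maximality, no other point of $Y$. It also contains $q^ny+u\in Y$. Therefore
\[
q^ng\in u-F\subset Y_n-Y_n.
\]
For the first gap, $g=1$, this is a monic equation for $q$ with integer coefficients. As $n$ does not depend on $g$, it also shows that the gaps take finitely many values. Each element of $\La\cap(0,M]$ is a sum of at most $M/\delta$ gaps, and the lemma follows.
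\end{proof}

\begin{lemma}\label{lem:key}
Suppose that $l(q)>0$. Let $p$ be a conjugate of $q$ with $|p|\ge1$, and let $\sigma:\BQ(q)\to\BC$ be the embedding with $\sigma(q)=p$. Then
\[
\sigma(qd)=qd\quad\text{for every } d\in\La\cap[0,1/q].
\]
\end{lemma}
\begin{proof}
Put $s=qd\in[0,1]$ and note that both $s$ and $s-1$ belong to $\La$. Suppose that $\sigma(s)\ne s$. Define a $\BQ$-linear map $h:\BQ(q)\to\BR$ by
\[
h(z)=\Re\bigl(w(\sigma(z)-z)\bigr),\quad\text{where } w=\frac1{\sigma(s)-s}.
\]
Then $h(s)=h(s-1)=1$. Let $a_k=1$ if $h(q^{-k})>0$ and $a_k=0$ otherwise, and put $x=\sum_{k\ge1}a_kq^{-k}\in[0,M]$.

Since $M>1$, one of $x+s$ and $x+s-1$ lies in $[0,M]$. Call it $x+r_0$, and take an expansion $x+r_0=\sum_{k\ge1}b_kq^{-k}$. The numbers $r_n=qr_{n-1}+a_n-b_n$ belong to $\La$ and satisfy
\[
q^{-n}r_n=r_0+\sum_{k=1}^n(a_k-b_k)q^{-k}=\sum_{k>n}(b_k-a_k)q^{-k}.
\]
The last expression shows that $|r_n|\le M$, so $r_n$ takes finitely many values by Lemma~\ref{lem:finite}. The middle one gives
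\[
h(q^{-n}r_n)=1+\sum_{k=1}^n(a_k-b_k)\,h(q^{-k}),
\]
and every term on the right is nonnegative by the choice of $a_k$. The left-hand side equals $\Re\bigl(wp^{-n}\sigma(r_n)\bigr)+O(q^{-n})$, which is bounded. Hence
\begin{equation}\label{eq:limit}
\Re\bigl(wp^{-n}\sigma(r_n)\bigr)\to c\quad\text{for some } c\ge1.
\end{equation}

If $|p|>1$, this is absurd. If $|p|=1$, then $p^{-n}$ accumulates at every point $\zeta$ of the unit circle, because a conjugate of $q$ is not a root of unity. Passing to a subsequence in \eqref{eq:limit}, we see that every such $\zeta$ satisfies $\Re(w\zeta\sigma(r))=c$ for some $r$ in the finite set $\La\cap[-M,M]$. But each of these equations has at most two solutions on the circle, a contradiction.
\end{proof}

\begin{rmk}
The idea of choosing digits by the sign of a real-linear function of $p^{-k}$, and then using the finiteness of the set of remainders, comes from \cite{EK} and \cite[Section~3]{AK}. There the function and the initial digits have to be adapted to $p$, case by case. The new point here is that $h(1)=0$. This makes $s$ and $s-1$ equally good starting values, and one of them fits any choice of signs.
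\end{rmk}

The last lemma serves only to pass from small gaps to denseness and to $L(q)=0$. It is the argument of \cite{Dr} and \cite[Theorem~5]{EJK}, written for a general set of exponents; compare \cite[Section~2]{AK}. For a set $E$ of nonnegative integers, let $Y_E$ be the set of finite sums of distinct powers $q^k$ with $k\in E$, including the empty sum.

\begin{lemma}\label{lem:chain}
Suppose that $E+r\subset E$ for some integer $r\ge1$ and that $Y_E$ has arbitrarily small gaps. Then $\La$ is dense in $\BR$. If, moreover, the gaps of $Y_E$ are bounded and $E\cap(E+j)=\emptyset$ for some integer $j\ge1$, then $L(q)=0$.
\end{lemma}
\begin{proof}
Fix $\e>0$. Take a very close pair of points of $Y_E$ and multiply both by the largest power of $q^r$ which keeps their distance below $\e$. This gives $u,v\in Y_E$ with $\e q^{-r}\le v-u<\e$, built from exponents as large as we please. So there is a sequence of such pairs $(u_i,v_i)$ in which different pairs use disjoint sets of exponents. For any $n$, the points
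\[
z_i=v_1+\dots+v_i+u_{i+1}+\dots+u_n,\qquad 0\le i\le n,
\]
lie in $Y_E$ and increase by steps in $[\e q^{-r},\e)$. Since $\pm(z_i-z_0)\in\La$, the set $\La$ is dense.

For the second claim, take $n$ so large that $z_n-z_0$ exceeds every gap of $q^jY_E$. For each $t\ge z_0$ there is then $y\in q^jY_E$ with $t-y\in[z_0,z_n]$. Thus $t$ is within $\e$ of some $z_i+y\in Y_E+Y_{E+j}\subset Y$.
\end{proof}

\section{Main results}

We begin with the general statement, first obtained in \cite{Fe}.

\begin{thm}\label{thm:main}
If $q\in(1,2)$ is not a Pisot number, then $l(q)=0$ and $\La(q)$ is dense in $\BR$.
\end{thm}
\begin{proof}
Suppose that $l(q)>0$. Then $q$ is an algebraic integer by Lemma~\ref{lem:finite}. Let $p$ be a conjugate with $|p|\ge1$, and let $\sigma$ be the corresponding embedding. We show that $p=q$, so that $q$ is Pisot. This suffices, since denseness follows from $l(q)=0$ by Lemma~\ref{lem:chain} with $E=\{0,1,2,\dots\}$.

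Put $d_0=1$ and $d_{j+1}=qd_j-1$. The numbers $d_j=M-(M-1)q^j$ belong to $\La$ and decrease to $-\infty$. Let $d_j$ be the last positive one, so that $0<qd_j\le1$.

\smallskip\noindent
\textbf{Case 1.} $qd_j<1$. By Lemma~\ref{lem:key}, $\sigma$ fixes $qd_j$, and hence also $1-qd_j$. Let $d$ be the smaller of these two elements of $\La$. Then $\sigma(d)=d$ and $0<d\le\frac12<\frac1q$. A second application of the lemma gives $qd=\sigma(qd)=pd$, whence $p=q$.

\smallskip\noindent
\textbf{Case 2.} $qd_j=1$. Then $q$ and $p$ are roots of $x^n=x^{n-1}+\dots+x+1$, where $n=j+1$. This equation is well known to define a Pisot number \cite{Br}; here is a proof. Multiplying it by $x-1$ gives $p^n(2-p)=1$. Multiplying the inequality $|p|^n\le|p|^{n-1}+\dots+1$ by $|p|-1\ge0$ gives $|p|^n(2-|p|)\ge1$. Hence $|2-p|\le2-|p|$, so $p$ is real and positive. Since $1=x^{-1}+\dots+x^{-n}$ has only one positive root, $p=q$.
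\end{proof}

The following consequence is also noted in \cite{Fe}.

\begin{cor}\label{cor:L}
If $q<\sqrt2$ and $q^2$ is not a Pisot number, then $L(q)=0$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:chain} with $E=\{0,2,4,\dots\}$ and $j=1$. The gaps of $Y_E=Y(q^2)$ are bounded by Lemma~\ref{lem:gaps}, and they are arbitrarily small by Theorem~\ref{thm:main}.
\end{proof}

One value of $q$ needs a different set of exponents. Let $\varphi=\frac{1+\sqrt5}2$.

\begin{prop}\label{prop:phi}
$L(\sqrt\varphi)=0$.
\end{prop}
\begin{proof}
Put $q=\sqrt\varphi$ and $Q=q^4=\varphi+1\in(2,3)$. We apply Lemma~\ref{lem:chain} with $E=\{k\ge0\mid k\equiv0,1\bmod4\}$, $r=4$ and $j=2$. The set $Y_E$ consists of the subset sums of $1,q,Q,qQ,Q^2,\dots$

In this sequence the terms preceding $Q^n$ add up to
\[
T_n=(1+q)\frac{Q^n-1}{Q-1}\ge Q^n-1.
\]
Those preceding $qQ^n$ add up to $T_n+Q^n\ge qQ^n-1$. So the gaps of $Y_E$ are bounded, by Lemma~\ref{lem:gaps}.

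Since $Q>2$, we have $\#Y_n(Q)=2^n$. Also $q\notin\BQ(\varphi)$, because $\varphi$ has a negative conjugate. Hence $Y_n(Q)+qY_n(Q)$ consists of $4^n$ distinct points of $Y_E\cap[0,T_n]$. As $T_n=o(4^n)$, there are arbitrarily small gaps.
\end{proof}

We can now deduce Theorems~2.1 and~2.4 of \cite{SS}.

\begin{thm}\label{thm:SS}
Let $q\in(1,2)$ satisfy one of the following conditions:
\begin{itemize}
\item[(a)] $q$ is not a Perron number;
\item[(b)] $q$ has a conjugate $\alpha$ with $q|\alpha|<1$;
\item[(c)] $q$ has a non-real conjugate $\alpha$ with $q|\alpha|=1$.
\end{itemize}
Then $l(q)=0$ and $\La(q)$ is dense in $\BR$. If also $q<\sqrt2$, and in case {\rm(a)} the number $-q$ is not a conjugate of $q$, then $L(q)=0$.
\end{thm}
\begin{proof}
Let $\theta$ be a Pisot number and $\theta'\ne\theta$ a conjugate. The norm of $\theta$ is a nonzero integer, and any further conjugates have modulus less than~$1$. Therefore
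\begin{equation}\label{eq:norm}
\theta|\theta'|\ge1,\quad\text{with equality only if $\theta$ is quadratic.}
\end{equation}
So a Pisot number satisfies none of (a), (b), (c), and Theorem~\ref{thm:main} gives the first claim.

For the second claim we may assume, by Corollary~\ref{cor:L}, that $q^2$ is Pisot. Then $q$ is an algebraic integer whose conjugates other than $\pm q$ have modulus less than~$1$. Since $q$ is not Pisot, $-q$ must be a conjugate, so we are in case (b) or (c). By \eqref{eq:norm} with $\theta=q^2$ and $\theta'=\alpha^2$, the number $\theta$ is quadratic and $\theta'=\pm1/\theta$. Its trace $\theta\pm1/\theta$ is an integer, and for $1<\theta<2$ this forces $\theta-1/\theta=1$. Thus $q=\sqrt\varphi$, and Proposition~\ref{prop:phi} applies.
\end{proof}

\begin{rmk}
The number $\sqrt\varphi$ does satisfy (c): its minimal polynomial is $x^4-x^2-1$, and $\pm i/\sqrt\varphi$ are among the roots. It is therefore covered by the statement of \cite[Theorem~2.4]{SS}. The proof given there misses it, because it asserts that a conjugate $\pm i/q$ makes the minimal polynomial a polynomial in $x^4$. In fact, \cite[Section~4.2]{SS} asks whether $L(\sqrt\varphi)=0$. Proposition~\ref{prop:phi} fills this gap and answers the question.
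\end{rmk}

\section{Examples}

\begin{example}
Let $q\approx1.54991$ be the real root of $x^5=x^4+x^3-x+1$. It is listed in \cite[Example~3.8]{SS} as satisfying none of the criteria of that paper. It has a conjugate of modulus about $1.045$, so Theorem~\ref{thm:main} gives $l(q)=0$.
\end{example}

\begin{example}
The same place lists the Salem number $q\approx1.72208$, a root of $x^4=x^3+x^2+x-1$. Here $p$ has to be taken on the unit circle. The last positive $d_j$ is $d_2=q^2-q-1$, and $qd_2\approx0.419$. If $l(q)$ were positive, Lemma~\ref{lem:key} would show that $\sigma$ fixes both $qd_2$ and $q^2d_2$, and hence their ratio $q$.
\end{example}

\section{Final remarks and open problems}

\subsection{} The proof of Theorem~\ref{thm:main} extends to the digits $0,1,\dots,m$ and $1<q<m+1$, which is the setting of \cite{Fe}. Put $M=m/(q-1)>1$. In Lemma~\ref{lem:gaps}, repeat each power of $q$ exactly $m$ times; Lemma~\ref{lem:finite} is unchanged. Lemma~\ref{lem:key} holds for $d\in\La\cap[0,m/q]$: choose $a_k\in\{0,m\}$, and take $s=qd-i\in[0,1]$ with $i\in\{0,\dots,m-1\}$.

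Now put $d_{j+1}=qd_j-m$, and again let $d_j$ be the last positive term. If $qd_j$ is not an integer, Case~1 applies, with $d$ the distance from $qd_j$ to the nearest integer. Otherwise $q^{j+1}=m(q^j+\dots+q)+i$ with $1\le i\le m$. Then $q$ is Pisot by Brauer's theorem \cite{Br}: if $c_1\ge\dots\ge c_n\ge1$ are integers, a root greater than~$1$ of $x^n=c_1x^{n-1}+\dots+c_n$ is a Pisot number.

\subsection{} The proof of Proposition~\ref{prop:phi} gives $L(q)=0$ for every non-Pisot $q>1$ with $q^4\le q+2$, that is, up to $q\approx1.353$. The corresponding bound in \cite{AK} is $2^{1/3}\approx1.260$. Indeed, by Corollary~\ref{cor:L} we may assume that $q^2$ is Pisot. Then $-q$ is a conjugate of $q$, so $q\notin\BQ(q^2)$. With $Q=q^4<4$, the inequality $T_n\ge Q^n-1$ still holds. Moreover, $\#Y_n(Q)\ge\min\{2,Q\}^n-1$, by Lemma~\ref{lem:gaps} when $Q<2$. Hence again $T_n=o\bigl((\#Y_n(Q))^2\bigr)$.

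\subsection{} Is $L(q)=0$ for every non-Pisot $q<\sqrt2$? The cases not covered here are the square roots of Pisot numbers with $q^4>q+2$.

\end{document}
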